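\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}

\title[Three colors on every $2k$-cycle]{The generalized Ramsey number $r(K_{n,n},C_{2k},3)=\frac{3k-2}{2(k-1)(2k-1)}\,n+o(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $k\ge3$ we determine asymptotically how many colors are needed to color the edges of $K_{n,n}$ so that each cycle of length $2k$ receives at least three colors. The problem was studied by Lane and Morrison and by Bal and Bennett, and was open for all $k\ge4$. We also solve it for $K_{m,n}$ with any fixed ratio $m/n$. The colorings are random packings of small monochromatic pieces whose overlaps are confined to a sparse family of special sets, following an idea of Bennett, Cushman, Dudek and Pra\l{}at. A weighted count of pairs of vertices shows that no coloring does asymptotically better.
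\end{abstract}

\maketitle

\section{Introduction}

The following parameter goes back to Erd\H{o}s and Shelah~\cite{E75}. It was studied for complete graphs by Erd\H{o}s and Gy\'arf\'as~\cite{EG}, and for bipartite graphs by Axenovich, F\"uredi and Mubayi~\cite{AFM}.

\begin{definition}
An \emph{$(H,q)$-coloring} of a graph $G$ is an edge-coloring in which each copy of $H$ receives at least $q$ colors. We write $r(G,H,q)$ for the least number of colors in such a coloring.
\end{definition}

We consider the case where $H$ is a cycle and $q=3$. When $G$ is $K_n$, or $G$ is $K_{n,n}$ and the cycle is even, the answer is linear in $n$ and the problem is to find the coefficient. A method for such problems was introduced by Bennett, Cushman, Dudek and Pra\l{}at~\cite{BCDP}, who proved that $r(K_n,K_4,5)=\frac56n+o(n)$. Joos and Mubayi~\cite{JM} recast it in terms of conflict-free hypergraph matchings and obtained
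\[
r(K_n,C_4,3)=\frac n2+o(n),\qquad r(K_{n,n},C_4,3)=\frac{2n}3+o(n).
\]
The lower bound in the second formula is from~\cite{AFM}.

For longer cycles in $K_n$, Bal, Bennett, Heath and Zerbib~\cite{BBHZ} and Lane and Morrison~\cite{LM} showed that $r(K_n,C_\ell,3)=n/(\ell-2)+o(n)$. The bipartite problem has been more resistant. Lane and Morrison gave linear bounds on $r(K_{n,n},C_{2k},3)$. Bal and Bennett~\cite{BB} improved both of them and proved that
\[
r(K_{n,n},C_6,3)=\frac7{20}n+o(n),
\]
leaving a gap for every $k\ge4$. We close this gap.

\begin{theorem}\label{thm:main}
For every fixed $k\ge3$,
\[
r(K_{n,n},C_{2k},3)=\frac{3k-2}{2(k-1)(2k-1)}\,n+o(n).
\]
The lower bound holds without the error term for all $n\ge k$.
\end{theorem}

The upper bound in Theorem~\ref{thm:main} should be credited to Bal and Bennett; the new part is the lower bound for $k\ge4$. We obtain both bounds from a theorem about $K_{m,n}$, which also needs a new construction. Throughout the paper $K_{m,n}$ has parts $A$ and $B$ with $|A|=m$ and $|B|=n$, and
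\[
a=k-1,\qquad j=\lfloor a/2\rfloor,\qquad d=j+1 .
\]
Thus $2j\le a\le2d-1$ and $d\ge2$.

\begin{definition}\label{def:afford}
The \emph{tile vectors} are the following vectors $(e;v_A,v_B,p_A,p_B)$:
\begin{align*}
\text{long:}\quad&(ab;\,a,b,0,b(b-1)),\quad (ab;\,b,a,b(b-1),0)\qquad(b=1,2,\dots),\\
\text{square:}\quad&(a^2;\,a,a,0,0),\\
\text{wide:}\quad&(j;\,0,1,0,0),\quad (j;\,1,0,0,0).
\end{align*}
A vector $z'$ \emph{covers} $z$ if the first coordinate of $z'$ is at least that of $z$, and each other coordinate of $z'$ is at most that of $z$. A vector is \emph{affordable} if it is covered by a finite nonnegative combination of tile vectors. For $\lambda>0$ let
\[
c_k(\lambda)=\inf\{c:\ (\lambda;\,c\lambda,c,\lambda^2,1)\text{ is affordable}\}.
\]
\end{definition}

Sums and nonnegative multiples of affordable vectors are affordable.

\begin{theorem}\label{thm:general}
Let $k\ge3$. For all $m,n\ge k$ we have $r(K_{m,n},C_{2k},3)\ge c_k(m/n)\,n$. If $n\to\infty$ with $\lambda=m/n$ fixed, then
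\[
r(K_{m,n},C_{2k},3)=c_k(\lambda)\,n+o(n).
\]
\end{theorem}

\subsection{Proof overview}

The construction follows the plan of~\cite{BCDP}. There, the equality case of a counting bound dictates a small colored piece. Copies of the piece are packed at random while alternating cycles are avoided. Each copy also blocks some resources that it does not use, and this waste is made negligible by confining it to small special sets chosen in advance.

Our pieces, called tiles, are monochromatic complete bipartite graphs. The blocked resources are pairs of vertices on the same side, so our special sets consist of vertices rather than colors. Pairs are shared in a similar way in constructions for the Brown--Erd\H{o}s--S\'os problem~\cite{CHL,GKLPS}. As in~\cite{JM}, hypergraph matching theorems replace the analysis of a random process.

For the lower bound we count incidences between vertices and colors, as in~\cite{EG}, together with pairs on the same side, as in~\cite{AFM}. The difficulty is that components of different colors can overlap in many vertices, so two paths with the same ends need not form a cycle. We therefore let each color claim a fraction of a pair, depending on a degree, and prove that the fractions sum to at most one. We then show that every color class is no more efficient than some mixture of tiles.

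\subsection{Tools}

The \emph{codegree} of two vertices of a hypergraph is the number of edges containing both. The following is a special case of the main theorem of Ehard, Glock and Joos~\cite{EGJ}.

\begin{lemma}[\cite{EGJ}]\label{lem:EGJ}
For $r\ge2$ and $0<\delta<1$ there is $\xi>0$ such that the following holds for all large $\Delta$. Let $\mc H$ be an $r$-uniform hypergraph with degrees at most $\Delta$, codegrees at most $\Delta^{1-\delta}$ and at most $\exp(\Delta^{\xi^2})$ edges. Let $\mc F$ be a family of at most $\exp(\Delta^{\xi^2})$ sets of edges, each of size at least $\Delta^{1+\delta}$. Then $\mc H$ has a matching $\mc M$ with $|\mc M\cap F|=(1\pm\Delta^{-\xi})|F|/\Delta$ for all $F\in\mc F$.
\end{lemma}

We use it in a weighted form. The \emph{load} of a vertex, or of a pair of vertices, is the total weight of the edges containing it.

\begin{lemma}\label{lem:round}
Let $\mc H$ have $n^{O(1)}$ edges, each of size at most a constant $r$, with nonnegative weights $\omega$. Suppose that vertices have load at most $1$ and pairs have load $O(1/n)$. Let $\mc F$ be a family of $n^{O(1)}$ sets of edges, each of weight $\Omega(n)$. Then $\mc H$ has a matching $\mc M$ with $|\mc M\cap F|=(1+o(1))\omega(F)$ for all $F\in\mc F$.
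\end{lemma}

\begin{proof}
Suppose that $\mc H$ has at most $n^C$ edges, and put $\Delta=n^{C+1}$. Replace each edge $f$ by $\lfloor\omega(f)\Delta\rfloor$ copies, and enlarge each copy to size $r+1$ with new vertices of its own. Degrees are at most $\Delta$, codegrees are $O(\Delta/n)$, and each $F\in\mc F$ gives $(1+o(1))\omega(F)\Delta$ copies. Apply Lemma~\ref{lem:EGJ} with $\delta=1/(2C+2)$.
\end{proof}

We also need the bipartite matching theorem of Delcourt and Postle, in the case where there are no conflicts of size two.

\begin{lemma}[\cite{DP}]\label{lem:DP}
For all $r,g\ge2$ and $\beta>0$ there is $\alpha>0$ such that the following holds for all large $D$. Let $\mc G$ be a hypergraph on a disjoint union $X\cup Y$ in which each edge has at most $r$ vertices, exactly one of them in $X$. Suppose that degrees in $X$ are at least $(1+D^{-\alpha})D$, degrees in $Y$ are at most $D$, and codegrees are at most $D^{1-\beta}$. Let $\mc C$ be a family of matchings of $\mc G$, called conflicts, with sizes between $3$ and $g$. Suppose that for $3\le i\le g$:
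\begin{enumerate}[label=(\roman*)]
\item each edge is in at most $\alpha D^{i-1}\log D$ conflicts of size $i$;
\item for $2\le\ell<i$, each set of $\ell$ edges is in at most $D^{i-\ell-\beta}$ conflicts of size $i$.
\end{enumerate}
Then $\mc G$ has a matching that covers $X$ and contains no conflict.
\end{lemma}

\subsection{Organization of the paper}

Section~\ref{sec:process} deduces Theorem~\ref{thm:main} from Theorem~\ref{thm:general} and describes the two phases of the coloring. Sections~\ref{sec:links}--\ref{sec:classes} prove the lower bound in Theorem~\ref{thm:general}. Sections~\ref{sec:tiling} and~\ref{sec:finish} carry out the two phases.

\section{The coloring process}\label{sec:process}

We begin with the meaning of Definition~\ref{def:afford}. A tile colors $e$ edges. It occupies its color at $v_A$ vertices of $A$ and $v_B$ vertices of $B$, and it needs exclusive use of $p_A$ ordered pairs in $A$ and $p_B$ ordered pairs in $B$. With $N$ colors, the total demand and supplies are given by $(mn;Nm,Nn,m^2,n^2)$.

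A long tile is a $K_{a,b}$, a square tile is a $K_{a,a}$, and a wide tile is a $K_{j,M}$ with $M$ large. The vector of a wide tile has been divided by $M$. Two tiles may share an entire side of size at most $a$, since their union then has no $C_{2k}$. Two wide tiles may also share their large side, since $2j\le a$. We will draw all these sides from a sparse family of special sets, so that their pairs cost almost nothing. Only the side of size $b$ in a long tile has to pay for its pairs.

The next calculation shows that Theorem~\ref{thm:general} implies Theorem~\ref{thm:main}.

\begin{prop}
We have $c_k(1)=\dfrac{3a+1}{2a(2a+1)}=\dfrac{3k-2}{2(k-1)(2k-1)}$.
\end{prop}

\begin{proof}
Every affordable vector satisfies
\begin{equation}\label{eq:dual}
2(2a+1)^2e\le2a(a+1)(2a+1)(v_A+v_B)+a^2(p_A+p_B).
\end{equation}
Indeed, for a long tile vector the right side exceeds the left by $a^2(b-2a-1)(b-2a-2)\ge0$. For the others, \eqref{eq:dual} follows from $e\le\frac a2(v_A+v_B)$. Applying \eqref{eq:dual} to $(1;c,c,1,1)$ gives $c\ge(3a+1)/(2a(2a+1))$. Equality is attained by the two long tile vectors with $b=2a+1$, each with coefficient $1/(2ab)$.
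\end{proof}

For $m\ne n$ the optimal mixture can be less regular. For example, when $k=3$ every tile vector satisfies $e\le\frac32v_A+v_B+\frac1{28}p_A+\frac1{10}p_B$, and equality holds for
\begin{multline*}
\tfrac{15}{735}(10;2,5,0,20)+\tfrac{88}{735}(12;2,6,0,30)+\tfrac1{42}(14;7,2,42,0)+\tfrac{19}{735}(1;0,1,0,0)\\
=\left(2;\tfrac{219}{490},\tfrac{219}{245},1,4\right).
\end{multline*}
So Theorem~\ref{thm:general} gives $r(K_{m,2m},C_6,3)=\frac{219}{490}m+o(m)$.

\subsection{First phase}

The first phase chooses the tiles without coloring them.

\begin{prop}\label{prop:tiling}
Fix $k\ge3$, a rational $\lambda>0$ and $\eps>0$. For large $n$ with $m=\lambda n$ an integer, the edges of $K_{m,n}$ can be partitioned into complete bipartite graphs, called tiles, such that:
\begin{enumerate}[label=(T\arabic*)]
\item each vertex is in at most $(c_k(\lambda)+3\eps)n$ tiles;
\item each tile has $O(1)$ vertices, and any two vertices are together in $O(1)$ tiles;
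\item no tile, and no union of two tiles, contains $C_{2k}$.
\end{enumerate}
\end{prop}

\subsection{Second phase}

The second phase gives each tile one color. It must prevent two-colored cycles that pass through three or more tiles.

\begin{prop}\label{prop:color}
For large $n$, the tiles in Proposition~\ref{prop:tiling} can be colored with $\lceil(c_k(\lambda)+4\eps)n\rceil$ colors so as to give a $(C_{2k},3)$-coloring of $K_{m,n}$.
\end{prop}

Since $\eps$ is arbitrary, these two propositions give the upper bound in Theorem~\ref{thm:general}.

\section{System of links}\label{sec:links}

We now start the proof of the lower bound by specifying how a color claims part of a pair.

\begin{definition}
Let $x\ne y$ lie on the same side of $K_{m,n}$. An \emph{$(x,y)$-link} is a subgraph $L$ with parts $U$ and $W$, where $x,y\in W$, such that:
\begin{enumerate}[label=(L\arabic*)]
\item $|U|\le a$, and $x$ and $y$ have degree at least $d$ in $L$;
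\item some $x$--$y$ path in $L$ contains all of $U$;
\item if $|U|<a$, then in $L$ all vertices of $W$ have degree at least $d$ and all vertices of $U$ have degree at least $k$.
\end{enumerate}
Its \emph{weight} is $(\deg_L(x)-j)/(|U|-j)$, a number in $(0,1]$.
\end{definition}

\begin{lemma}\label{lem:links}
In a $(C_{2k},3)$-coloring of $K_{m,n}$, let $L_1,\dots,L_r$ be monochromatic $(x,y)$-links of distinct colors. Then their weights sum to at most $1$.
\end{lemma}

\begin{proof}
Let $L_i$ have parts $U_i,W_i$, and put $s_i=|U_i|$. Let $N_i$ be the neighborhood of $x$ in $L_i$, and put $d_i=|N_i|$. Assume that $s_1$ is the largest of the $s_i$. We claim that
\begin{equation}\label{eq:overlap}
|N_i\cap U_1|\ge d_i-j+s_1-s_i\qquad\text{for all }i\ge2.
\end{equation}

Suppose instead that $|N_i\cap U_1|\le d_i-d+s_1-s_i$, and put $\rho=k-s_1\ge1$. A vertex of $W_i$ of degree at least $d$ in $L_i$ has at least $d+d_i-s_i$ neighbors in $N_i$. It therefore has at least $2d-s_1\ge\rho$ neighbors in $N_i\setminus U_1$.

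Let $P$ be an $x$--$y$ path in $L_1$ containing $U_1$. We build a path $w_0v_1w_1\cdots w_{\rho-1}v_\rho$ in $L_i$, with $w_0=y$, with all $v_h$ in $N_i\setminus U_1$, and with $w_1,\dots,w_{\rho-1}$ outside $P$. By (L1) we can choose $v_1$, which is enough if $\rho=1$. If $\rho\ge2$, then $s_i\le s_1<a$, so (L3) applies to $L_i$. For $h<\rho$ we can choose $w_h$, since $v_h$ has at least $k$ neighbors and at most $(s_1+1)+(h-1)<k$ are excluded. We can then choose $v_{h+1}$, since $w_h$ has at least $\rho>h$ neighbors in $N_i\setminus U_1$.

This path, the edge $v_\rho x$ and $P$ form a two-colored cycle of length $2(s_1+\rho)=2k$. The contradiction proves~\eqref{eq:overlap}.

The sets $N_i$ are disjoint because the colors are distinct, and $N_1\subseteq U_1$. Hence
\[
d_1+\sum_{i\ge2}(d_i-j+s_1-s_i)\le s_1 .
\]
As $d_i\le s_i\le s_1$, we conclude that
\[
\sum_{i=1}^r\frac{d_i-j}{s_i-j}\le\sum_{i=1}^r\frac{d_i-j+s_1-s_i}{s_1-j}\le1.\qedhere
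\]
\end{proof}

\section{Some helpful lemmas about paths}\label{sec:paths}

The two lemmas of this section supply links. Both use path rotations in the manner of P\'osa~\cite{P}. The first concerns graphs with a small side.

\begin{lemma}\label{lem:small}
Let $b\ge k$, and let $L$ be a bipartite graph with parts $U,W$, where $|U|\le a$. Suppose that degrees in $W$ are at least $d$ and degrees in $U$ are at least $b$. Then for each $x\in W$ there are at least $b-1$ vertices $y$ for which $L$ is an $(x,y)$-link.
\end{lemma}

\begin{proof}
Only (L2) needs to be checked. Since $|W|\ge b$, we may assume that (L2) fails for some $y\in W\setminus\{x\}$. Fix such a $y$, and put $s=|U|\le2d-1$.

Let $Q=u_1w_1u_2\cdots w_{h-1}u_h$ be a path with ends in $U$, and let $w$ be a neighbor of $u_h$ outside $Q$. If $w$ is adjacent to $u_i$ with $i<h$, then
\[
Q_i=u_1\cdots u_i\,w\,u_h\cdots u_{i+1}
\]
is a path with the same vertices in $U$, and it omits $w_i$. If all neighbors of $w$ are on $Q$, then $Q$ and the paths $Q_i$ have between them at least $d$ different ends, counting $u_1$. Since $2d>s$, every vertex of $W$ is then adjacent to one of these ends.

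Choose $Q$ in $L-\{x,y\}$ with $h$ as large as possible. Suppose that $h<s$. The set $V(Q)\cup\{x,y\}$ contains $h+1<k$ vertices of $W$, so each vertex of $U$ has a neighbor outside it. Take such neighbors $w$ of $u_h$ and $w'$ of some $v\in U\setminus V(Q)$. By maximality all neighbors of $w$ are on $Q$, and so $w'\ne w$. Now $w'$ and $v$ extend $Q$ or some $Q_i$, a contradiction. Thus $h=s$.

If $u_s$ is not adjacent to $x$, then it has a neighbor outside $V(Q)\cup\{x,y\}$, and hence $x$ is adjacent to an end of $Q$ or of some $Q_i$. So in any case we may replace and relabel $Q$ so that $xQ$ is a path which contains $U$ and avoids $y$.

By the choice of $y$, it is not adjacent to $u_s$. The path $xQ$ has $s<k$ vertices in $W$, so $u_s$ has a neighbor $w\ne y$ outside $xQ$. Let
\[
E=\{u_{i+1}:\ i<s\text{ and }w\text{ is adjacent to }u_i\}.
\]
The paths $xQ_i$ show that $E\cap N(y)=\emptyset$. Since $|E|\ge d-1$ and $|N(y)|\ge d$, we get $E=U\setminus N(y)$.

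We finish by showing that each neighbor $z\ne x$ of $u_s$ is joined to $x$ by a path containing $U$. If $z$ is not on $Q$, take $xQz$. If $z=w_i$, then the path $xu_1\cdots u_i\,z\,u_s\cdots u_{i+1}$ contains $U$ and avoids $y$. So $u_{i+1}\notin N(y)$, which means that $u_{i+1}\in E$. Therefore $Q_i$ exists, and we take $xQ_iz$.
\end{proof}

The second lemma concerns graphs with no small side.

\begin{lemma}\label{lem:large}
Let $F$ be a connected bipartite graph with minimum degree at least $d$, with at least $k$ vertices in each part, and with no path on $2k$ vertices. Then $a=2d-1$, and there are vertices $u,u'$ in the same part with the following property. For all $x\in N(u)$ and $y\in N(u')$, the vertices $x,y$ are distinct and have degree $d$, and $F$ contains an $(x,y)$-link and a $(y,x)$-link, each of weight $1/d$.
\end{lemma}

\begin{proof}
Let a longest path $P$ have $2h$ or $2h+1$ vertices. All neighbors of its ends lie on $P$, so $2\le d\le h\le a\le2d-1$.

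We first show that $F$ has no cycle $C$ of length $2h$. Otherwise $F-V(C)$ has no edge, since by connectivity an edge would give a path on $2h+2$ vertices. There are vertices $v,v'$ outside $C$ in opposite parts, and each has at least $d$ neighbors on $C$. Orient $C$. Since $2d>h$, some neighbor of $v$ is followed on $C$ by a neighbor of $v'$. This again gives a path on $2h+2$ vertices.

If $P=x_1u_1\cdots x_hu_h$, then $2d>h$ gives an index $i$ for which $x_1u_i$ and $x_iu_h$ are both edges. Then $x_1\cdots x_i\,u_h\cdots u_i\,x_1$ is a cycle of length $2h$, which is impossible. So we can write $P=x_0u_1x_1\cdots u_hx_h$. Put
\[
I=\{i:\ x_0u_{i+1}\in E(F)\},\qquad J=\{i:\ x_hu_i\in E(F)\}.
\]
These are subsets of $\{0,\dots,h\}$. They are disjoint, since $i\in I\cap J$ would give the $2h$-cycle $x_0u_1\cdots u_i\,x_hu_h\cdots u_{i+1}\,x_0$. Hence
\[
2d\le|I|+|J|\le h+1\le a+1\le2d .
\]
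Thus $h=a=2d-1$, the sets $I,J$ partition $\{0,\dots,h\}$, and both ends of $P$ have degree $d$. This argument applies to every longest path.

Next we show that each neighbor $x$ of $u_1$ is the first vertex of a longest path with the same last two vertices as $P$. This is clear if $x=x_0$ or $x$ is not on $P$. Let $x=x_i$ with $i\ge1$. We have $i<h$, as otherwise $u_1\cdots u_hx_hu_1$ is a $2h$-cycle. We also have $i\notin J$, as otherwise $u_1\cdots u_i\,x_hu_h\cdots u_{i+1}\,x_i\,u_1$ is a $2h$-cycle. So $i\in I$, and the required path is $x_iu_i\cdots u_1x_0\,u_{i+1}\cdots u_hx_h$.

Take $u=u_1$ and $u'=u_h$. Apply the last paragraph to $P$, and then to the reverse of the resulting path. It follows that any $x\in N(u)$ and $y\in N(u')$ are the two ends of a longest path. So they are distinct, have degree $d$, and have all their neighbors on that path. The subgraph induced by the path is a link in both directions, with $|U|=a$ and weight $(d-j)/(a-j)=1/d$.
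\end{proof}

\section{Bounds on the color classes}\label{sec:classes}

Given a collection of links, let $p_A$ be the total weight of its $(x,y)$-links with $x,y\in A$, and define $p_B$ in the same way.

\begin{lemma}\label{lem:class}
Let $F\subseteq K_{m,n}$ have no path on $2k$ vertices. Then we can choose links in $F$, at most one for each ordered pair, so that
\[
\bigl(e(F);\ |V(F)\cap A|,\ |V(F)\cap B|,\ p_A,\ p_B\bigr)
\]
is affordable.
\end{lemma}

\begin{proof}
We use induction on $|V(F)|$, the empty graph being trivial. It suffices to find a nonempty set $X\subseteq V(F)$, and links for distinct ordered pairs meeting $X$, such that
\begin{equation}\label{eq:step}
\bigl(e(F)-e(F-X);\ |X\cap A|,\ |X\cap B|,\ p_A,\ p_B\bigr)
\end{equation}
is affordable. We can then add the links that induction gives for $F-X$.

If some vertex has degree at most $j$, let $X$ consist of that vertex and choose no links. A wide tile vector covers~\eqref{eq:step}. So assume that $F$ has minimum degree at least $d$, and consider one of its components. Definition~\ref{def:afford} is symmetric in $A$ and $B$, so we may exchange them when convenient.

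\medskip\noindent
\emph{Case 1: the component has a part of size at most $a$.} Let its parts be $S\subseteq A$ and $T\subseteq B$, of sizes $s$ and $t$, where $d\le s\le a$. Take $X=S\cup T$. For $U\subseteq S$ define
\[
f(U)=\sum_{x\in T}\max\{|N(x)\cap U|-j,\,0\}.\]
Choose $U$ with $|U|>j$ to maximize $\varphi=f(U)/(|U|-j)$. Then $\varphi\le t$, and the number of edges in the component is at most
\[
jt+f(S)\le jt+(s-j)\varphi=s\varphi+j(t-\varphi).
\]
Hence \eqref{eq:step} is covered by
\[
\frac sa\,(a\varphi;a,\varphi,0,p_B)+(t-\varphi)(j;0,1,0,0),
\]
and it is enough to make $(a\varphi;a,\varphi,0,p_B)$ affordable. If $\varphi\le a$, then $\varphi/a$ times the square tile vector covers it, with no links chosen.

Suppose that $\varphi>a$, and put $b=\lceil\varphi\rceil\ge k$. Let $W$ be the set of vertices with at least $d$ neighbors in $U$, and let $L=F[U\cup W]$. For $u\in U$ we have $f(U\setminus\{u\})\le(|U|-1-j)\varphi$. This follows from maximality if $|U|>d$, and both sides vanish if $|U|=d$. Therefore
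\[
\deg_L(u)=f(U)-f(U\setminus\{u\})\ge\varphi,
\]
and so $\deg_L(u)\ge b$. By Lemma~\ref{lem:small}, for each $x\in W$ we may choose $L$ as an $(x,y)$-link for $b-1$ vertices $y$. The total weight is
\[
p_B=(b-1)\sum_{x\in W}\frac{\deg_L(x)-j}{|U|-j}=(b-1)\varphi .
\]
Now $(a\varphi;a,\varphi,0,p_B)$ is covered by $\frac{\varphi}{b}(ab;a,b,0,b(b-1))$.

\medskip\noindent
\emph{Case 2: both parts have at least $k$ vertices.} Take $u,u'$ from Lemma~\ref{lem:large}, say in $A$, with $t=\deg(u)\le\deg(u')$. Let $X=\{u\}\cup N(u)$. Exactly $dt$ edges meet $X$. The links between $N(u)$ and $N(u')$, in both directions, give $p_B\ge2t^2/d$. Using $a=2d-1$ and $j=d-1$, we have
\[
\frac1{2d}\bigl(2at;\,a,2t,0,2t(2t-1)\bigr)+\Bigl(t-\frac td\Bigr)(j;0,1,0,0)
=\Bigl(dt;\ \frac a{2d},\ t,\ 0,\ \frac{t(2t-1)}d\Bigr).
\]
This covers~\eqref{eq:step}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:general}]
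Consider a $(C_{2k},3)$-coloring of $K_{m,n}$ with $N$ colors. There is no monochromatic path on $2k$ vertices, since the edge joining its ends would complete a $C_{2k}$ with at most two colors.

Apply Lemma~\ref{lem:class} to each color class, regarded as a spanning subgraph, and add the resulting vectors. By Lemma~\ref{lem:links}, each ordered pair receives total weight at most $1$. Hence $(mn;Nm,Nn,m^2,n^2)$ is affordable. Dividing by $n^2$ gives $N/n\ge c_k(m/n)$.
\end{proof}

\section{The tiling}\label{sec:tiling}

In this section we prove Proposition~\ref{prop:tiling}. Write $c=c_k(\lambda)$.

\subsection{Types}

Take a finite combination of tile vectors covering $(\lambda;(c+\eps)\lambda,c+\eps,\lambda^2,1)$, scaled down so that its first coordinate is $\lambda$. For a large constant $M$, replace the two wide vectors by $\frac1M(jM;j,M,0,0)$ and $\frac1M(jM;M,j,0,0)$. We now have finitely many \emph{types} of tile. Type $i$ has $s_i$ vertices in $A$, has $t_i$ vertices in $B$, and has a coefficient $\theta_i>0$.

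Call the side of size $b$ in a long type \emph{ordinary}, and call all other sides \emph{special}. Let $O_A$ and $O_B$ be the sets of types having an ordinary side in $A$ and in $B$, respectively. For large $M$,
\begin{gather}
\sum_i\theta_is_it_i=\lambda,\qquad
\sum_i\theta_is_i\le(c+2\eps)\lambda,\qquad
\sum_i\theta_it_i\le c+2\eps,\label{eq:mix}\\
\sum_{i\in O_A}\theta_is_i(s_i-1)\le\lambda^2,\qquad
\sum_{i\in O_B}\theta_it_i(t_i-1)\le1.\label{eq:pairs}
\end{gather}

Let $q$ be the product of all the $s_i$ and $t_i$. We may assume that $q$ divides $m$ and $n$. Indeed, we can increase both by $O(1)$, keeping their ratio, and restrict the tiles to the original vertices at the end. Finally, fix $\eta>0$ sufficiently small in terms of the constants chosen so far. In expressions such as $O(\eta)$ and $O(\eta n)$, the implicit constant does not depend on $\eta$.

\subsection{Special sets}

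Identify $A$ with $\mathbb Z_{m/q}\times\{1,\dots,q\}$. Give each type $i\notin O_A$ a set $\Sigma_i$ of $\lfloor\eta n\rfloor$ integers in $[0,m/q^2)$, with these sets pairwise disjoint. Partition $\{1,\dots,q\}$ into intervals of length $s_i$. For each such interval $I$, each $z\in\mathbb Z_{m/q}$ and each $\sigma\in\Sigma_i$, declare
\[
\{(z+\sigma h,\,h):\ h\in I\}
\]
to be a \emph{special set of type $i$}. If $s_i=1$, we count these sets with multiplicity.

Each vertex of $A$ lies in exactly $\lfloor\eta n\rfloor$ special sets of type $i$. Two vertices lie together in at most one special set, over all types. Indeed, two common vertices with second coordinates $h\ne h'$ force $(\sigma-\sigma')(h-h')\equiv0\pmod{m/q}$. The left side has absolute value less than $m/q$, so $\sigma=\sigma'$. Then the types, the intervals and the values of $z$ agree as well.

Do the same in $B$. A pair contained in a special set is a \emph{special pair}, and each vertex is in $O(\eta n)$ special pairs. To bound the number of times a special set is used, give it $\mu=\lceil\eta^{-2}\rceil$ \emph{tickets}.

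\subsection{Packing the tiles}

A \emph{candidate} of type $i$ is obtained by choosing its two sides as follows. A special side is a special set of type $i$, together with one of its tickets. An ordinary side is any set of the correct size. The \emph{resources} of a candidate are its $s_it_i$ edges, its tickets, and the unordered pairs in its ordinary side, if it has one.

Let $\mc H$ be the hypergraph whose vertices are the resources and whose edges are the candidates. Spread the weight $(1-\eta)\theta_in^2$ equally over the candidates of type $i$.

In a uniformly random candidate of type $i$ the two sides are independent. They contain a given vertex of $A$ with probability $s_i/m$, and a given vertex of $B$ with probability $t_i/n$. By \eqref{eq:mix}, each edge of $K_{m,n}$ therefore has load $1-\eta$. By \eqref{eq:pairs}, a pair in $A$ has load at most $(1-\eta)m/(m-1)\le1$, and similarly for $B$. A ticket has load $O(1/(\eta\mu))=O(\eta)$, which is at most $1$.

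A random side contains two given vertices, or uses a given ticket, with probability $O(n^{-2})$. A random ordinary side contains three given vertices with probability $O(n^{-3})$. Two distinct resources of a candidate either specify three vertices of its ordinary side, or specify two vertices or a ticket on one side and at least one vertex on the other. So every pair of resources has load $O(n^2\cdot n^{-3})=O(1/n)$.

Delete all candidates whose ordinary side contains a special pair. Among the candidates of a given type containing a given vertex, this removes a proportion $O(\eta)$. Now apply Lemma~\ref{lem:round}, with one set in $\mc F$ for each type $i$ and vertex $v$, consisting of the remaining candidates of type $i$ containing $v$. We obtain tiles with disjoint resources. The number of tiles of type $i$ at a vertex is
\[
(1+O(\eta))\,\theta_is_in/\lambda\quad\text{in }A,
\qquad\text{and}\qquad
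(1+O(\eta))\,\theta_it_in\quad\text{in }B.
\]
By \eqref{eq:mix}, only $O(\eta n)$ edges at each vertex remain uncovered. Make each uncovered edge a tile of its own. Every vertex is then in at most $(c+2\eps+O(\eta))n$ tiles, which gives (T1).

Two vertices on opposite sides lie together in exactly one tile. Two vertices on the same side lie together in at most $\mu$ tiles if they form a special pair, and in at most one otherwise. This gives (T2).

Every tile has a side of size at most $a$, so it contains no $C_{2k}$. The same follows for the union of two tiles with at most one common vertex. If two tiles have two common vertices, then they use the same special set and have the same type. Either that set has at most $a$ vertices, or the type is wide and the two other sides have at most $2j\le a$ vertices in total. In both cases their union has a side with fewer than $k$ vertices. This gives (T3) and proves Proposition~\ref{prop:tiling}.\qed

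\section{Finishing the coloring}\label{sec:finish}

It remains to prove Proposition~\ref{prop:color}. Put $D=\lceil(c+3\eps)n\rceil$, and take a palette of $N=\lceil(c+4\eps)n\rceil$ colors. Call two distinct tiles \emph{close} if some third tile has at least two vertices in common with each of them. By (T2), each tile is close to $O(1)$ others.

We define a hypergraph $\mc G$ for Lemma~\ref{lem:DP}. Let $X$ be the set of tiles. For each tile $\tau$ and color $\gamma$, include the edge
\[
[\tau,\gamma]=\{\tau\}\cup\{(v,\gamma):v\in V(\tau)\}\cup\{(\{\tau,\tau'\},\gamma):\tau'\text{ is close to }\tau\},
\]
and let $Y$ consist of the vertices outside $X$. A matching covering $X$ is a coloring of the tiles in which any two tiles of the same color are vertex-disjoint and not close. The edges of $\mc G$ have bounded size. Degrees in $X$ equal $N$, degrees in $Y$ are at most $D$ by (T1), and codegrees are $O(1)$ by (T2).

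The conflicts are the alternating cycles of tiles. More precisely, they are the matchings of $\mc G$ of the form
\[
\{[\tau_1,\gamma],[\tau_2,\gamma'],\dots,[\tau_{2h-1},\gamma],[\tau_{2h},\gamma']\},
\qquad 2\le h\le k,\quad\gamma\ne\gamma',
\]
in which cyclically consecutive tiles intersect. Tiles two steps apart in a conflict have the same color, so they are disjoint.

We count the conflicts of size $2h$ containing $\ell$ given edges, where $1\le\ell<2h$. There are $O(1)$ ways to assign positions to the given edges. The other positions then form $p\ge1$ intervals around the cycle, and we fill each interval in order. There are $O(n)$ choices for each tile, since it meets the previous one. For the last tile of an interval there are only $O(1)$ choices by (T2), since it meets two specified disjoint tiles. Thus the tiles can be chosen in $O(n^{2h-\ell-p})$ ways.

If the given edges use both colors, this gives $O(n^{2h-\ell-1})$ conflicts. If they use one color, then $p=\ell$, and there are $O(n)$ choices for the other color. This gives $O(n^{2h-1})$ conflicts for $\ell=1$, and $O(n^{2h-\ell-1})$ for $\ell\ge2$. So for large $n$, Lemma~\ref{lem:DP} applies with $\beta=1/2$ and $g=2k$. Color the tiles according to the resulting matching.

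Suppose that some cycle $C$ of length $2k$ has at most two colors. Every connected monochromatic subgraph lies in one tile, so by (T3) the cycle has exactly two colors. Split $C$ into maximal monochromatic paths. The tiles containing these paths form a closed walk of length at most $2k$. Each step of the walk takes place at a different vertex of $C$, common to the two tiles involved.

Let $\Gamma$ be the simple graph on tiles traced by this walk. It is connected, and the two colors give a bipartition of it. A cycle in $\Gamma$ would be a conflict, so $\Gamma$ is a tree. The closed walk therefore uses each edge of $\Gamma$ at least twice, and adjacent tiles have at least two common vertices. By (T3), $\Gamma$ has at least three vertices, so it contains a path $\tau'\tau\tau''$. But then $\tau'$ and $\tau''$ are close and have the same color, a contradiction.

This proves Proposition~\ref{prop:color}, and with it Theorems~\ref{thm:general} and~\ref{thm:main}.\qed

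\end{document}
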